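\documentclass[10pt,a4paper]{article}
\usepackage[left=3.1cm,right=3.1cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,esint}
\usepackage{hyperref}
\allowdisplaybreaks
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ba}{\mathsf{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}

\begin{document}
\title{Strong solutions of the stochastic Maxwell equation with an arbitrary power nonlinearity and measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
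\noindent
We prove that the stochastic Maxwell equation with the nonlinearity $|u|^qu$ and a retarded material law has a unique solution with values in $D(M)\cap L^{2q+2}$, where $M$ is the Maxwell operator. The result holds for every $q>0$, for bounded measurable material coefficients, and on $\R^3$ or a bounded $C^1$-domain. It rests on a nonlinear Calder\'on--Zygmund estimate which bounds $Mu$ and $|u|^qu$ separately by their difference. For every $q>2$ we construct a bounded Lipschitz domain on which the result fails.
\end{abstract}

\section{Introduction}
The subject of this article is the equation
\begin{equation}\label{eq}
\begin{cases}
du=\kappa^{-1}\big[Mu-|u|^qu+G\ast u+J\big]\,dt+\sum_{j\ge1}\big[b_j+B_j(t,u)\big]\,d\beta_j,\\
u(0)=u_0
\end{cases}
\end{equation}
for an electromagnetic field $u=(u_1,u_2)$ on a domain $D\subset\R^3$ with perfectly conducting boundary. The $\beta_j$ are independent Brownian motions, $\kappa:D\to\C^{6\times6}$ is hermitian, bounded and uniformly positive definite, and
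\[
M\binom{u_1}{u_2}=\binom{\curl u_2}{-\curl u_1},\qquad (G\ast u)(t)=\int_0^tG(t-s)u(s)\,ds .
\]
The model describes weakly nonlinear dispersive media and goes back to Roach, Stratis and Yannacopoulos \cite{RSY}. The matrix $\kappa$ is the instantaneous response of the medium, $G$ is its memory, and $q=2$ is the Kerr case.

The closest earlier result is due to L.~Hornung \cite[Theorem 5.8]{H}. It treats $\kappa=I$, $q\in(1,2]$ and finitely many noise terms with $B_j(u)=i\lambda_ju$ for real Lipschitz functions $\lambda_j$. For $q=2$, the additive noise also has to satisfy a spectral localisation condition. On $\R^3$ and on bounded $C^1$-domains, the theorem gives a solution with
\begin{equation}\label{old}
Mu\in L^{\frac{q+2}{q+1}}(\Omega\times[0,T]\times D)^6+L^2(\Omega;L^\infty(0,T;L^2(D)))^6 .
\end{equation}
Exponents $q>2$ are admitted there only if $b=0$, and the case $\kappa\ne I$ is posed as a problem. The later regularity results for stochastic Maxwell equations that we know of, such as \cite{CHJ,CCHS,KK}, concern globally Lipschitz drifts. For deterministic weak solutions with a nonlinear Ohm law, see \cite{GN}.

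Our main result, Theorem \ref{main}, covers every $q>0$ and every measurable $\kappa$ as above, on the same domains. The noise may be infinite dimensional and nonlinear, and no spectral condition is needed. Moreover, \eqref{old} improves to
\begin{equation}\label{new}
\E\sup_{t\in[0,T]}\Big(\|u(t)\|_{L^2}^2+\|Mu(t)\|_{L^2}^2+\|u(t)\|_{L^{2q+2}}^{2q+2}\Big)<\infty .
\end{equation}
Thus the solution keeps exactly the regularity assumed for $u_0$, and each term of \eqref{eq} lies in $L^2$. Theorem \ref{counter} shows that for $q>2$ one cannot replace $C^1$-domains by Lipschitz domains, even without noise.

We now outline the proof. As in \cite{H}, we apply It\^o's formula to the squared $L^2$-norm of the drift $\Lambda$ of \eqref{eq}. The noise then produces terms of size $\||u|^qu\|_{L^2}^2$, which the energy does not control. The main new ingredient is the separation estimate
\begin{equation}\label{sepintro}
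\|Mu\|_{L^2}+\big\||u|^qu\big\|_{L^2}\le C\,\big\|Mu-|u|^qu\big\|_{L^2},\qquad u\in D(M)\cap L^{2q+2},
\end{equation}
which bounds these terms by $\Lambda$ itself. It does not contain $\kappa$, and this is why rough coefficients are harmless. In section 3 we prove it uniformly for a class of truncated nonlinearities. We use the comparison method of Iwaniec \cite{I} and Caffarelli and Peral \cite{CP}, with the stopping argument of Acerbi and Mingione \cite{AM}. The point specific to Maxwell's equations is that solutions of $Mv=|v|^qv$ satisfy the same Caccioppoli inequality as gradients of $(q+2)$-harmonic maps (compare \cite{U}), although the two sides of this equation have different homogeneity.

Section 4 treats the truncated stochastic equation, and in section 5 we remove the truncation. For $q\ge1$ this is short. For $q<1$ the It\^o correction is singular at $u=0$. We then combine the It\^o--Tanaka trick (see \cite{FGP}) with a dyadic decomposition in the spirit of stochastic sewing \cite{Le}. Section 6 discusses the assumptions and contains the counterexample.

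\section{Preliminaries}
We fix $T>0$ and a filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ satisfying the usual conditions, with independent real $(\mathcal F_t)$-Brownian motions $\beta_j$. We identify $\C^6$ with $\R^{12}$, so all derivatives and inner products are real. We abbreviate $L^p=L^p(D)^6$ and write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2$. For a sequence $h=(h_j)$ of fields we put $|h|^2=\sum_j|h_j|^2$ and $\|h\|^2=\sum_j\|h_j\|^2$. A process $h$ is \emph{square integrable} if it is progressively measurable and $\E\int_0^T\|h\|^2dt<\infty$.

\subsection{The Maxwell operator and the linear equation}
Let $H(\curl)$ consist of the square integrable fields with square integrable $\curl$, and let $H_0(\curl)$ be the closure of $C_c^\infty(D)^3$ in this space. On $D(M)=H_0(\curl)\times H(\curl)$ the operator $M$ is skew-adjoint. Hence $A=\kappa^{-1}M$ is skew-adjoint for the equivalent norm $\|v\|_\kappa^2=\langle\kappa v,v\rangle$, and it generates a unitary group $e^{tA}$.

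\begin{Lemma}\label{linear}
Let $X_0\in L^2(\Omega;L^2)$ be $\mathcal F_0$-measurable and let $g$ and $h=(h_j)$ be square integrable. Let
\[
X(t)=e^{tA}X_0+\int_0^te^{(t-s)A}g\,ds+\sum_j\int_0^te^{(t-s)A}h_j\,d\beta_j
\]
be the mild solution of $dX=(AX+g)dt+\sum_jh_jd\beta_j$.
\begin{itemize}
\item[a)] We have $X\in L^2(\Omega;C([0,T];L^2))$ and
\[
\|X(t)\|_\kappa^2=\|X_0\|_\kappa^2+\int_0^t\big(2\langle\kappa X,g\rangle+\|h\|_\kappa^2\big)ds+2\sum_j\int_0^t\langle\kappa X,h_j\rangle\,d\beta_j .
\]
\item[b)] Suppose also that $X_0\in L^2(\Omega;D(A))$ and that $Ah$ is square integrable. Let $dg=g_0dt+\sum_jg_jd\beta_j$ with square integrable coefficients and $g(0)\in L^2(\Omega;L^2)$. Then almost surely $X(t)\in D(A)$ for all $t$, and $\Lambda=AX+g$ is a mild solution of
\[
d\Lambda=(A\Lambda+g_0)dt+\sum_j(Ah_j+g_j)d\beta_j .
\]
\end{itemize}
\end{Lemma}
\begin{proof}
Part a) is It\^o's formula for $\|e^{-tA}X(t)\|^2_\kappa$. For b), put $R(t)=\int_0^te^{sA}ds$. This operator maps $L^2$ into $D(A)$, and $AR(t)=e^{tA}-I$. The stochastic Fubini theorem gives
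\[
\int_0^te^{(t-s)A}g(s)\,ds=R(t)g(0)+\int_0^tR(t-s)\,dg(s).
\]
Applying $A$ to the formula for $X(t)$ proves the claim for each fixed $t$. It extends to all $t$ by path continuity and the closedness of $A$.
\end{proof}

An $L^2$-valued It\^o process with square integrable coefficients has a version which, for almost every $x\in D$, is a continuous $\R^{12}$-valued It\^o process with the coefficients evaluated at $x$. This is clear for simple coefficients and follows in general from Doob's inequality. We may therefore apply It\^o's formula pointwise in $x$.

\subsection{Truncations of the power nonlinearity}
Put $F(z)=|z|^qz$. Let $\mathcal R_q$ be the set of bounded $\rho\in C^1([0,\infty))$ with $\rho(0)>0$ and $0\le s\rho'(s)\le q\rho(s)$. For such $\rho$ we define
\[
F_\rho(z)=\rho(|z|)z,\quad \varphi(s)=s\rho(s),\quad \Phi(s)=s^2\rho(s),\quad \theta=\rho\circ\Phi^{-1},\quad \Theta(t)=t\theta(t).
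\]
Then $\Theta\circ\Phi=\varphi^2$, and $\theta$ is bounded, continuous and nondecreasing.

\begin{Lemma}\label{elem}
Let $\rho\in\mathcal R_q$, $K\ge1$, $s,t\ge0$ and $y,z\in\C^6$.
\begin{itemize}
\item[a)] $\rho(Ks)\le K^q\rho(s)$ and $\theta(Kt)\le K\theta(t)$.
\item[b)] $F_\rho'(z)$ is symmetric with eigenvalues in $[\rho(|z|),(1+q)\rho(|z|)]$, and
\[
(F_\rho(y)-F_\rho(z))\cdot(y-z)\ge2^{-q-1}\Phi(|y-z|).
\]
\item[c)] $\varphi(s)t\le K\Phi(s)+K^{-1}\Phi(t)$ and $\rho(s)t\le\varphi(s)+\varphi(t)$.
\item[d)] If $\Psi=\Theta$ or $\Psi(t)=\varphi(\sqrt t)^2$, then $\Psi(\fint g)\le C_q\fint\Psi(g)$ for every integrable $g\ge0$ on a finite measure space.
\end{itemize}
\end{Lemma}
\begin{proof}
Part a) holds because $s^{-q}\rho(s)$ and $\theta(t)/t=\Phi^{-1}(t)^{-2}$ are nonincreasing. The eigenvalues in b) are $\rho$ and $\rho+|z|\rho'$. The product in b) equals
\[
\tfrac12\big(\rho(|y|)+\rho(|z|)\big)|y-z|^2+\tfrac12\big(\rho(|y|)-\rho(|z|)\big)\big(|y|^2-|z|^2\big)\ge\tfrac12\rho\big(\tfrac12|y-z|\big)|y-z|^2 .
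\]
For c), distinguish whether $t\le Ks$, respectively $t\le s$. In d) we have $\Psi(t)=t\psi(t)$ with $\psi$ nondecreasing and $\psi(2t)\le C_q\psi(t)$. For $m=\fint g$, the claim follows from $m/2\le\fint g\ind_{\{g>m/2\}}\le\psi(m/2)^{-1}\fint\Psi(g)$.
\end{proof}

We approximate $F$ by $F_n=F_{\rho_n}$, where
\[
\rho_n(s)=\Big(\frac{n^{-2}+s^2}{1+n^{-2}s^2}\Big)^{q/2},\qquad n\ge1 .
\]
One checks that $\rho_n\in\mathcal R_q$, that $\rho_n(s)\to s^q$ locally uniformly, and that $\rho_n(s)$ is nondecreasing in $n$ for $s\ge1$. The maps $F_n$ are smooth, and the product rule gives
\begin{equation}\label{Fn}
|\nabla^kF_n(z)|\le C_{k,q}\,\rho_n(|z|)\big(\tfrac1n+|z|\big)^{1-k},\qquad \rho_n(s)\le\min\big\{(\tfrac1n+s)^q,\,1+s^q\big\}.
\end{equation}

\section{A separation estimate for the stationary equation}
In this section $\rho\in\mathcal R_q$ is arbitrary. Constants depend only on $q$ unless we indicate otherwise. The letter $\Ba$ denotes balls, and $2\Ba$ is the concentric ball of twice the radius. We begin with a reverse H\"older inequality.

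\begin{Lemma}\label{rh}
Let $D=\R^3$. For each $g\in L^2$ there is a unique $v\in D(M)$ with $Mv-F_\rho(v)=g$. If $g=0$ on $2\Ba$, then
\[
\Big(\fint_\Ba\Phi(|v|)^3\Big)^{1/3}\le C\fint_{2\Ba}\Phi(|v|).
\]
\end{Lemma}
\begin{proof}
For $\mu=(1+q)\sup\rho$, the map $v\mapsto(\mu-M)^{-1}(\mu v-F_\rho(v)-g)$ is a strict contraction on $L^2$ by Lemma \ref{elem} b). This gives existence and uniqueness. Testing the difference of two equations with the difference of the solutions yields $\rho(0)\|v-\tilde v\|\le\|g-\tilde g\|$. By this bound and Fatou's lemma we may assume $g\in C_c^\infty(\R^3\setminus\overline{2\Ba})^6$. The same bound, applied to translates, then gives $v\in H^1$. Hence $F_\rho(v)\in H^1$ as well.

Write $v=(E,H)$ and $F_\rho(v)=(P,Q)$. On $2\Ba$ we have $P=\curl H$ and $Q=-\curl E$, so $P$ and $Q$ are divergence free there. The identity $e_k\times\curl E=\nabla E_k-\partial_kE$ and its analogue for $H$ give
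\[
\partial_kE=\nabla E_k+e_k\times Q,\qquad \partial_kH=\nabla H_k-e_k\times P .
\]
The map $e_k\times{}$ is skew-symmetric. Hence, on $2\Ba$,
\[
\partial_kF_\rho(v)\cdot\partial_kv=\partial_kP\cdot\nabla E_k+\partial_kQ\cdot\nabla H_k+\partial_k\big(P\cdot(e_k\times Q)\big).
\]
We multiply by $\eta^2$, where $\eta\in C_c^\infty(2\Ba)$, sum over $k$ and integrate by parts. As $\partial_kP$ and $\partial_kQ$ are divergence free, we obtain
\[
\int\eta^2\rho(|v|)|\nabla v|^2\le C\int|\eta||\nabla\eta|\big(\rho(|v|)|v||\nabla v|+|F_\rho(v)|^2\big).
\]
Using the equation once more, we see that $|F_\rho(v)|^2=\rho(|v|)|v||Mv|\le C\rho(|v|)|v||\nabla v|$ on $2\Ba$. The Cauchy--Schwarz inequality therefore gives
\[
\int\eta^2\rho(|v|)|\nabla v|^2\le C\int|\nabla\eta|^2\Phi(|v|).
\]
The function $w=\Phi(|v|)^{1/2}$ satisfies $|\nabla w|^2\le C\rho(|v|)|\nabla v|^2$. Sobolev's inequality $\|\eta w\|_{L^6}\le C\|\nabla(\eta w)\|_{L^2}$ with a standard cut-off $\eta$ finishes the proof.
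\end{proof}

For a field $u$ we now write
\begin{equation}\label{UG}
f=Mu-F_\rho(u),\qquad U=\Phi(|u|),\qquad \Gamma=\Phi(\varphi^{-1}(|f|)).
\end{equation}
Thus $\Theta(U)=|F_\rho(u)|^2$ and $\Theta(\Gamma)=|f|^2$. The next proof works because $\Theta$ grows at most quadratically, whereas Lemma \ref{rh} provides the exponent $3$.

\begin{Lemma}\label{local}
Let $\Ba_r\subset\Ba_{2r}\subset\Ba_{3r}$ be concentric balls, and let $u$ and $Mu$ be square integrable on $\Ba_{3r}$. Then
\[
\int_{\Ba_r}|F_\rho(u)|^2\le C\int_{\Ba_{2r}}|f|^2+Cr^3\,\Theta\Big(r^{-3}\int_{\Ba_{2r}}U\Big).
\]
\end{Lemma}
\begin{proof}
After a cut-off we may assume that $u$ and $Mu$ are square integrable on $\R^3$.

\emph{Step 1: comparison.} Let $2\Ba\subset\Ba_{2r}$, and let $v$ solve $Mv-F_\rho(v)=f\ind_{\R^3\setminus2\Ba}$. Since $M$ is skew-adjoint,
\[
\langle F_\rho(u)-F_\rho(v),u-v\rangle=-\int_{2\Ba}f\cdot(u-v).
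\]
Lemma \ref{elem} b) and c) give $\int\Phi(|u-v|)\le C\int_{2\Ba}\Gamma$. We have $\Phi(s+t)\le2^{q+2}(\Phi(s)+\Phi(t))$. Together with Lemma \ref{rh}, this shows that $V=2^{q+2}\Phi(|v|)$ satisfies
\begin{equation}\label{comp}
\fint_\Ba(U-V)_+\le C\fint_{2\Ba}\Gamma,\qquad\Big(\fint_\Ba V^3\Big)^{1/3}\le C\fint_{2\Ba}(U+\Gamma).
\end{equation}

\emph{Step 2: level sets.} Let $K\ge1$, $W=U+K^2\Gamma$ and $r\le r_1<r_2\le2r$. Let
\[
\lambda>\lambda_0:=\Big(\frac{20r}{r_2-r_1}\Big)^3\fint_{\Ba_{2r}}W .
\]
If a ball has its centre in $\Ba_{r_1}$ and its radius in $[(r_2-r_1)/10,r_2-r_1]$, then the mean of $W$ over it is at most $\lambda_0$. Around each Lebesgue point of $W$ in $\Ba_{r_1}\cap\{W>\lambda\}$, choose the largest ball of radius at most $r_2-r_1$ on which $W$ has mean $\lambda$. Vitali's lemma selects disjoint balls $\Ba^i$ among these such that the balls $5\Ba^i$ cover almost all of $\Ba_{r_1}\cap\{W>\lambda\}$. They satisfy
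\[
10\Ba^i\subset\Ba_{r_2},\qquad\fint_{\Ba^i}W=\lambda,\qquad\fint_{10\Ba^i}W\le\lambda .
\]
We use \eqref{comp} with $\Ba=5\Ba^i$. On $\{U>K\lambda\}$ we have $U\le2(U-V)_++8(K\lambda)^{-2}V^3$. Consequently,
\[
\int_{5\Ba^i\cap\{U>K\lambda\}}U\le CK^{-2}\lambda|\Ba^i|\le2CK^{-2}\int_{\Ba^i\cap\{W>\lambda/2\}}W .
\]
Summation over $i$ yields
\[
\int_{\Ba_{r_1}\cap\{U>K\lambda\}}U\le CK^{-2}\int_{\Ba_{r_2}\cap\{W>\lambda/2\}}W .
\]

\emph{Step 3: integration.} We integrate over $\lambda>\lambda_0$ against the Stieltjes measure of $\lambda\mapsto\theta(K\lambda)$. By Lemma \ref{elem} a),
\[
\int_{\Ba_{r_1}}U\big(\theta(U)-\theta(K\lambda_0)\big)_+\le\frac C{K^2}\int_{\Ba_{r_2}}W\theta(2KW)\le\frac{C'}K\int_{\Ba_{r_2}}\big(\Theta(U)+K^4\Theta(\Gamma)\big).
\]
We fix $K$ with $C'/K\le1/16$ and put $I(s)=\int_{\Ba_s}\Theta(U)$. This is finite because $\rho$ is bounded. Then
\[
I(r_1)\le\frac1{16}I(r_2)+C\int_{\Ba_{2r}}\Theta(\Gamma)+C\Big(\frac r{r_2-r_1}\Big)^3r^3\,\Theta\Big(\fint_{\Ba_{2r}}(U+\Gamma)\Big).
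\]
We iterate along the radii $2r-2^{-k}r$, $k\ge0$, and use $\sum_k8^k16^{-k}<\infty$. The claim follows from $\Theta(s+t)\le4\Theta(s)+4\Theta(t)$ and Lemma \ref{elem} d) applied to $\Gamma$.
\end{proof}

\begin{Theorem}\label{sep}
Let $q>0$, and let $D$ be $\R^3$ or a bounded $C^1$-domain. There is a constant $C=C(q,D)$ such that
\[
\|Mu\|+\|F_\rho(u)\|\le C\,\|Mu-F_\rho(u)\|\qquad\text{for all }u\in D(M),\ \rho\in\mathcal R_q .
\]
\end{Theorem}
\begin{proof}
It suffices to bound $F_\rho(u)$. In the notation \eqref{UG} we have $\int_DU=-\langle f,u\rangle$. Hence Lemma \ref{elem} c) gives
\begin{equation}\label{en}
\int_DU\le4\int_D\Gamma .
\end{equation}
If $D=\R^3$, we let $r\to\infty$ in Lemma \ref{local}. The last term there tends to $C\theta(0)\int U\le4C\int\Theta(\Gamma)=4C\|f\|^2$, and we are done.

Now let $D$ be bounded and $\eps\in(0,\frac12)$. There is an $r>0$ with the following property. After a rigid motion taking a given boundary point to $0$, the domain coincides in $\Ba_{9r}$ with $\{x_3>\gamma(x_1,x_2)\}$, where $\gamma(0)=0$ and $|\nabla\gamma|\le\eps$. Put $\Psi(y)=y+\gamma(y_1,y_2)e_3$ and
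\[
\hat u_i=(\Psi')^\top\,u_i\circ\Psi\quad\text{on }\Ba_{6r}\cap\{y_3>0\},\qquad i=1,2.
\]
Since $\det\Psi'=1$, we have $\curl\hat u_i=(\Psi')^{-1}(\curl u_i)\circ\Psi$. The tangential trace of $\hat u_1$ on $\{y_3=0\}$ vanishes. Both $\Psi'$ and its inverse differ from $I$ by at most $\eps$. Thus $|\hat u|$ is comparable to $|u\circ\Psi|$, and Lemma \ref{elem} a) and b) give
\[
|M\hat u-F_\rho(\hat u)|\le\big(2|f|+C\eps|F_\rho(u)|\big)\circ\Psi .
\]
Let $S=\operatorname{diag}(1,1,-1)$ and $\mathcal S(z_1,z_2)=(-Sz_1,Sz_2)$. We set $\hat u(y)=\mathcal S\hat u(Sy)$ for $y_3<0$. The tangential traces from the two sides agree, so $M\hat u$ is square integrable on $\Ba_{6r}$. Moreover, $M\hat u$ and $F_\rho(\hat u)$ have the same symmetry as $\hat u$. We can therefore apply Lemma \ref{local} to $\hat u$ with radius $2r$, and $\Psi(\Ba_{2r})\supset\Ba_r$.

At points of distance at least $r/2$ from $\partial D$ we apply Lemma \ref{local} directly, with radius $r/8$. Together, the two cases give for every $x\in D$
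\[
\int_{D\cap\Ba(x,r/8)}|F_\rho(u)|^2\le C\int_{D\cap\Ba(x,10r)}\big(|f|^2+\eps^2|F_\rho(u)|^2\big)+C_r\,\Theta\Big(\int_DU\Big).
\]
We sum over a maximal $r/8$-separated subset of $D$. The overlap of the balls $\Ba(x,10r)$ is bounded by an absolute constant. So the term with $\eps^2$ can be absorbed if $\eps=\eps(q)$ is small. Finally, $\Theta(\int_DU)\le C_D\|f\|^2$ by \eqref{en} and Lemma \ref{elem} d).
\end{proof}

Taking $\rho=\rho_n$ and using dominated convergence, we obtain \eqref{sepintro}.

\section{Existence and regularity for the truncated equation}
We first fix the notion of solution and the hypotheses.

\begin{Definition}\label{def}
An adapted process $u\in L^2(\Omega;C([0,T];L^2))$ is a strong solution of \eqref{eq} if $u\in D(M)$ almost everywhere on $\Omega\times[0,T]$, the processes $Mu$ and $F(u)$ are square integrable, and the integrated form of \eqref{eq} holds in $L^2$, almost surely for all $t$.
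\end{Definition}

We put $\bar q=\max\{q,1\}$. The following conditions are assumed in sections 4 and 5.
\begin{itemize}
\item[{[A1]}] $q>0$, and $D$ is $\R^3$ or a bounded $C^1$-domain. The matrix $\kappa\in L^\infty(D;\C^{6\times6})$ is hermitian and uniformly positive definite.
\item[{[A2]}] $u_0\in L^2(\Omega;D(M))\cap L^{2q+2}(\Omega;L^{2q+2})$ is $\mathcal F_0$-measurable.
\item[{[A3]}] $G\in L^\infty(\Omega;W^{1,1}(0,T;\mathcal B(L^2)))$, and $G(\cdot)v$ is adapted for each $v\in L^2$.
\item[{[A4]}] $J\in L^2(\Omega;W^{1,2}(0,T;L^2))$ is adapted.
\item[{[A5]}] The $b_j$ take values in $D(M)$, the processes $b=(b_j)$ and $Mb$ are square integrable, and $|b|\in L^{2\bar q+2}(\Omega\times[0,T]\times D)$. If $q<1$, then also $b\in L^2(\Omega;W^{1,2}(0,T;\ell^2(L^2)))$.
\item[{[A6]}] $B=(B_j):\Omega\times[0,T]\times L^2\to\ell^2(L^2)$ is progressively measurable, and each $B_j(t,\cdot)$ preserves $D(M)$. Uniformly in $(\omega,t)$,
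\begin{gather*}
\|B(t,v)-B(t,w)\|\le C\|v-w\|,\qquad|B(t,v)|\le C|v|\ \text{ a.e. in }D,\\
\|MB(t,v)\|\le C(\|Mv\|+\|v\|)\quad\text{for }v\in D(M).
\end{gather*}
\end{itemize}
From $(G\ast v)'=G(0)v+G'\ast v$ we get, almost surely,
\begin{equation}\label{G}
\|G\ast v\|_{W^{1,2}(0,t;L^2)}\le C\|v\|_{L^2(0,t;L^2)},\qquad t\le T .
\end{equation}

We replace $F$ by $F_n$ in \eqref{eq}. All coefficients are then Lipschitz, and the usual fixed point argument gives a unique mild solution $u=u_n\in L^2(\Omega;C([0,T];L^2))$. Omitting the index $n$, we write
\[
\tilde J=G\ast u+J,\qquad\sigma=b+B(\cdot,u),\qquad\Upsilon=|u|+|b|+|b|^{\bar q+1}.
\]
Since $F_n(z)\cdot z\ge0$, Lemma \ref{linear} a), the Burkholder--Davis--Gundy (BDG) inequality, \eqref{G} and Gronwall's lemma yield
\begin{equation}\label{basic}
\E\sup_{t\le T}\big(\|u\|^2+\|\tilde J\|^2\big)+\E\int_0^T\big(\|\tilde J'\|^2+\|\Upsilon\|^2\big)dt\le C .
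\end{equation}
From now on, $C$ may depend on the data but not on $n$. For a sequence $c=(c_j)\in\ell^2(\R^{12})$ and a smooth function $h$ on $\R^{12}$ we put $\LL_ch=\frac12\sum_j\nabla^2h\,(c_j,c_j)$.

\begin{Proposition}\label{trunc}
The process $u=u_n$ belongs to $L^2(\Omega;C([0,T];D(M)))$ and satisfies $du=\Lambda\,dt+\sum_j\sigma_jd\beta_j$, where $\Lambda=\kappa^{-1}(Mu-F_n(u)+\tilde J)$. With $Z_j=M\sigma_j-F_n'(u)\sigma_j$ we have
\begin{equation}\label{ito}
\begin{split}
\|\Lambda(t)\|_\kappa^2=\|\Lambda(0)\|_\kappa^2&+\int_0^t\Big(2\big\langle\Lambda,\tilde J'-F_n'(u)\Lambda-\LL_\sigma F_n(u)\big\rangle+\|\kappa^{-1}Z\|_\kappa^2\Big)ds\\
&+2\sum_j\int_0^t\langle\Lambda,Z_j\rangle\,d\beta_j .
\end{split}
\end{equation}
\end{Proposition}
\begin{proof}
We fix $n$ and use the spectral calculus of $-iA$. Let $P_m=\ind_{[-m,m]}(-iA)$ and $A_m=i\chi_m(-iA)$, where $\chi_m(\xi)=\max\{-m,\min\{\xi,m\}\}$. Then $A_m$ is bounded and skew-adjoint, and
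\[
\|A_mv\|_\kappa^2=\|AP_mv\|_\kappa^2+m^2\|v-P_mv\|_\kappa^2 .
\]
As in nonlinear interpolation \cite{Ta}, [A6] implies
\begin{equation}\label{interp}
\|A_mB(t,v)\|_\kappa\le\|AB(t,P_mv)\|_\kappa+m\|B(t,v)-B(t,P_mv)\|_\kappa\le C(\|A_mv\|+\|v\|).
\end{equation}
Let $u^m$ solve the truncated equation with $A_m$ in place of $A$, and mark the associated quantities with $m$. The bound \eqref{basic} holds uniformly in $m$. The process $u^m$ is an It\^o process with drift $\Lambda^m=A_mu^m+\kappa^{-1}(\tilde J^m-F_n(u^m))$. By \eqref{Fn}, $|F_n'|\le C_n$ and $|\LL_{\sigma^m}F_n(u^m)|\le C_n(|b|^2+|u^m|)\le C_n\Upsilon^m$. So the pointwise It\^o formula shows that $F_n(u^m)$ is an It\^o process in $L^2$, and
\begin{align*}
d\Lambda^m={}&\big[A_m\Lambda^m+\kappa^{-1}\big((\tilde J^m)'-F_n'(u^m)\Lambda^m-\LL_{\sigma^m}F_n(u^m)\big)\big]dt\\
&+\sum_j\big[A_m\sigma_j^m-\kappa^{-1}F_n'(u^m)\sigma_j^m\big]d\beta_j .
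\end{align*}
It\^o's formula for $\|\Lambda^m\|^2_\kappa$, \eqref{interp} and Gronwall's lemma give $\E\|A_mu^m(t)\|_\kappa^2\le C_n$ for all $m$ and $t$.

The groups $e^{tA_m}$ converge strongly to $e^{tA}$, uniformly for $t\le T$. Subtracting the mild formulations and using Gronwall's lemma, we find $u^m(t)\to u(t)$ in $L^2(\Omega;L^2)$. As $\|A_kv\|_\kappa\le\|A_mv\|_\kappa$ for $k\le m$, letting first $m$ and then $k$ tend to infinity gives $\E\|Au(t)\|_\kappa^2\le C_n$.

Hence $u$ is an It\^o process with drift $\Lambda$, and $M\sigma$ is square integrable. As above, $g=\kappa^{-1}(\tilde J-F_n(u))$ is an It\^o process with square integrable coefficients. Lemma \ref{linear} b), followed by a), proves the remaining claims.
\end{proof}

Of [A2], this proof used only $u_0\in L^2(\Omega;D(M))$.

\section{Existence and uniqueness of a strong solution}
We keep the notation of section 4. Our task is to bound the finite quantity
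\[
\En(t)=\E\sup_{s\le t}\|\Lambda(s)\|^2
\]
independently of $n$. Theorem \ref{sep} gives
\begin{equation}\label{key}
\|Mu\|+\|F_n(u)\|\le C\big(\|\Lambda\|+\|\tilde J\|\big).
\end{equation}
If $q\ge1$, we put $N=0$. If $q<1$, we put $N=\chi F_n$, where $\chi$ is smooth, equals $1$ for $|z|\le1$ and vanishes for $|z|\ge2$. In this section $\varphi(s)=s\rho_n(s)$.

\begin{Lemma}\label{first}
For $t\le T$ we have
\[
\En(t)\le C+C\int_0^t\En(s)\,ds+C\,\E\sup_{t'\le t}\Big|\int_0^{t'}\langle\Lambda,\LL_bN(u)\rangle\,ds\Big| .
\]
\end{Lemma}
\begin{proof}
We have $|\sigma-b|\le C|u|$ and $\varphi(s)\le s+s^{q+1}$. So Lemma \ref{elem} gives
\begin{equation}\label{sig}
\varphi(|\sigma|)+|F_n'(u)\sigma|\le C\big(|F_n(u)|+\Upsilon\big).
\end{equation}
In the same way, \eqref{Fn} gives
\[
|\LL_\sigma F_n(u)-\LL_bF_n(u)|\le C\rho_n(|u|)(|b|+|u|)\le C\big(|F_n(u)|+\Upsilon\big).
\]
Again by \eqref{Fn}, $|\nabla^2(F_n-N)(z)|$ is bounded both by $C\rho_n(|z|)/|z|$ and by $C(1+|z|)^{\bar q-1}$. We use the first bound where $|b|<|u|$ and the second one elsewhere. This shows $|\LL_b(F_n-N)(u)|\le C(|F_n(u)|+\Upsilon)$. With \eqref{key} and [A6] we arrive at
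\[
\|Z\|+\|\LL_\sigma F_n(u)-\LL_bN(u)\|\le C\big(\|\Lambda\|+\|\tilde J\|+\|\Upsilon\|+\|Mb\|\big).
\]
Moreover, $\langle\Lambda,F_n'(u)\Lambda\rangle\ge0$, and $\E\|\Lambda(0)\|^2\le C$ by [A2] and [A4]. The claim now follows from \eqref{ito}, \eqref{basic} and the BDG inequality.
\end{proof}

For $q\ge1$, Gronwall's lemma already gives $\En(T)\le C$. The next three lemmas are needed only for $q<1$, where $\nabla^2N$ is not bounded uniformly in $n$.

The first one quantifies the smoothing effect of the additive noise. For $c\in\ell^2(\R^{12})$ and $\tau\ge0$ let $Y=(\tau\sum_jc_j\otimes c_j)^{1/2}\xi$, where $\xi$ is a standard Gaussian vector in $\R^{12}$. We define
\[
Q(\tau,c,z)=\E\,N(z+Y)=e^{\tau\LL_c}N(z),\qquad\psi=\LL_cQ=\partial_\tau Q .
\]
The Fourier representation in $z$ shows that $\psi$ is smooth in all variables and that $\partial_\tau\psi=\LL_c\psi$. Below, $\nabla$ acts on $z$.

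\begin{Lemma}\label{kernel}
Let $q<1$, $0<\tau\le T$ and $\ell=\sqrt\tau|c|$. Then
\begin{itemize}
\item[a)] $|\psi|\le C\tau^{-1/2}|c|$ and $|\partial_c\psi|\le C\tau^{-1/2}$;
\item[b)] $|\nabla\psi|\le C\tau^{-1}\min\{\ell^q,\ell^{-1}\}$;
\item[c)] the quantity $\Xi=|\nabla\psi|+\tau|\partial_\tau\nabla\psi|+|z||\nabla^2\psi|$ satisfies
\[
(|c|+|z|)\,\Xi\le C\tau^{\frac q2-1}\big(|z|+|c|+|c|^2\big).
\]
\end{itemize}
\end{Lemma}
\begin{proof}
We may assume $c\ne0$. Put $\zeta(s)=|s|^{q-1}\ind_{\{|s|\le2\}}$. By \eqref{Fn},
\[
|\nabla N(z)|+|\nabla^2N(z)|+|z||\nabla^3N(z)|\le C\zeta(|z|).
\]
Integration along segments shows that $\nabla N$ and $z\otimes\nabla^2N$ are $q$-H\"older continuous, uniformly in $n$.

We have $|Y|\le\ell|\xi|$. Let $e$ be a unit eigenvector for the largest eigenvalue of $\sum_jc_j\otimes c_j$. Then $e\cdot Y=\ell'\,e\cdot\xi$ with $\ell/\sqrt{12}\le\ell'\le\ell$. Since $\zeta$ is integrable and nonincreasing on $(0,\infty)$, we get for each $m$
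\begin{equation}\label{neg}
\E\big[(1+|\xi|)^m\zeta(|z+Y|)\big]\le C_m\int_\R\zeta(e\cdot z+\ell's)\exp(-s^2/4)\,ds\le C_m'\min\{\ell^{q-1},\ell^{-1}\}.
\end{equation}
Differentiating the density of $\sqrt\tau\xi$ gives
\begin{equation}\label{herm}
\tau^l\partial_\tau^l\nabla^kQ=\E\big[p_l(\xi)\nabla^kN(z+Y)\big],\qquad l=1,2,
\end{equation}
with polynomials $p_l$ satisfying $\E p_l(\xi)=0$.

By \eqref{neg} and \eqref{herm}, $|\nabla^2Q|+\tau|\nabla^2\psi|\le C/\ell$. This proves a), because $\psi=\LL_cQ$ and $\partial_c\psi[c']=\sum_j\nabla^2(Q+\tau\psi)(c_j,c'_j)$. The same two formulas give $\tau|\nabla\psi|\le C/\ell$.

Next, we subtract $\nabla N(z)$ inside the expectation in \eqref{herm} and use H\"older continuity. This gives $|\nabla\psi|+\tau|\partial_\tau\nabla\psi|\le C\tau^{-1}\ell^q$, and b) follows. For the last term of $\Xi$ we write
\[
z\otimes\nabla^2N(z+Y)=(z+Y)\otimes\nabla^2N(z+Y)-Y\otimes\nabla^2N(z+Y).
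\]
We use H\"older continuity for the first summand and \eqref{neg} for the second. The result is $\Xi\le C\tau^{-1}\ell^q=C\tau^{q/2-1}|c|^q$. This bounds $|c|\Xi$ as required in c), and also $|z|\Xi$ if $|z|\le4$. If $|z|>4$, then $|z|\le2\ell|\xi|$ whenever $z+Y$ lies in the support of $N$. In that case \eqref{neg} and \eqref{herm} give $|z|\Xi\le C\tau^{-1}\ell=C\tau^{-1/2}|c|$, which completes c).
\end{proof}

The second lemma says that time integrals of $\Lambda$ can be predicted accurately over short intervals. We define a measure on $[0,T]$ by
\[
\mu(I)=\E\int_I\big(\|M\sigma\|^2+\|F_n(u)\|^2+\|\Upsilon\|^2+\|\tilde J'\|^2\big)ds .
\]
By \eqref{key}, \eqref{basic} and [A6], we have $\mu([0,T])\le C(1+\En(T))$.

\begin{Lemma}\label{predict}
Let $I=[p,p+h]\subset[0,T]$. There is an $\mathcal F_p$-measurable $\tilde\Lambda\in C(I;L^2)$ with $\sup_I\|\tilde\Lambda\|\le C\|\Lambda(p)\|$ and
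\[
\E\sup_{t\in I}\Big\|\int_p^t(\Lambda-\tilde\Lambda)\,ds\Big\|^2\le Ch^2\mu(I).
\]
\end{Lemma}
\begin{proof}
For each $\omega$, let $v$ solve $\kappa v'=Mv-F_n(v)+\tilde J(p)$ with $v(p)=u(p)$. Then $v$ is $\mathcal F_p$-measurable. Proposition \ref{trunc} without noise and memory shows that $\tilde\Lambda=v'$ is continuous and $\|\tilde\Lambda\|_\kappa\le\|\Lambda(p)\|_\kappa$.

Put $X(t)=\sum_j\int_p^t\sigma_jd\beta_j$ and $w=u-X-v$, so that $w(t)=\int_p^t(\Lambda-\tilde\Lambda)ds$. Then
\[
\kappa w'=Mw-\big(F_n(v+w)-F_n(v)\big)+g,\qquad g=MX+F_n(u-X)-F_n(u)+\tilde J-\tilde J(p).
\]
Monotonicity gives $\sup_I\|w\|\le C\int_I\|g\|ds$. So it suffices to prove $\E\int_I\|g\|^2ds\le Ch\mu(I)$. For $MX$ and $\tilde J-\tilde J(p)$ this is immediate. By Lemma \ref{elem} and $h\le T$,
\[
|F_n(u-X)-F_n(u)|\le C\big(\rho_n(|u|)+\rho_n(|X|)\big)|X|\le C\sqrt h\,\big(|F_n(u)|+\varphi(|X|/\sqrt h)\big).
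\]
For continuous local martingales, the BDG inequality holds with any continuous increasing doubling function that vanishes at $0$. Its constant depends only on the doubling constant; see \cite[Theorem IV.4.10]{RY} and its proof. We apply it with $\varphi^2$ to the components of $X(\cdot,x)/\sqrt h$, and then use Lemma \ref{elem} d). For $t\in I$ and almost every $x$ this gives
\[
\E\,\varphi\big(|X(t,x)|/\sqrt h\big)^2\le C\,\E\,\varphi\Big(\Big(\fint_I|\sigma(s,x)|^2ds\Big)^{1/2}\Big)^2\le C\,\E\fint_I\varphi(|\sigma(s,x)|)^2ds .
\]
Integration over $I\times D$ and \eqref{sig} finish the proof.
\end{proof}

\begin{Lemma}\label{singular}
If $q<1$, then for $t\le T$
\[
\E\sup_{t'\le t}\Big|\int_0^{t'}\langle\Lambda,\LL_bN(u)\rangle\,ds\Big|\le C\int_0^t\En(s)\,ds+C\big(1+\En(T)\big)^{1/2}.
\]
\end{Lemma}
\begin{proof}
\emph{Step 1: a representation.} For $s\in(0,T)$ and $l\ge0$ let
\[
\pi_l(s)=2^{-l}T\big(\lfloor2^ls/T\rfloor-1\big)_+,\qquad g_l(s)=\psi\big(s-\pi_l(s),b(\pi_l(s)),u(\pi_l(s))\big).
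\]
Then $\pi_0=0$ and $\pi_l(s)\uparrow s$. Almost surely, $u(\cdot,x)$ and $b(\cdot,x)$ are continuous for almost every $x$. Hence $g_l\to\LL_bN(u)$ almost everywhere. Where $|b(\pi_l(s))|\le2|b(s)|$, we have $|g_l(s)|\le C_n|b(s)|^2$. Elsewhere $|b(\pi_l(s))|\le2|b(s)-b(\pi_l(s))|$, and Lemma \ref{kernel} a) gives $|g_l(s)|\le C(\int_0^T|b'|^2dr)^{1/2}$. So the convergence also holds in $L^2(\Omega\times[0,T];L^2)$. It thus suffices to prove the claim for $g_l$ in place of $\LL_bN(u)$, uniformly in $l$.

We apply It\^o's formula pointwise in $x$ to $r\mapsto\psi(s-r,b(r),u(r))$. With the derivatives of $\psi$ evaluated at this argument and $k_j(s,r)=\nabla\psi\,\sigma_j(r)$, we get
\begin{equation}\label{rep}
\begin{split}
g_l(s)=\psi(s,b(0),u_0)&+\int_0^{\pi_l(s)}\big(\partial_c\psi[b']+(\LL_\sigma-\LL_b)\psi\big)dr\\
&+\int_0^{\pi_l(s)}\nabla\psi\,\Lambda(r)\,dr+\sum_j\int_0^{\pi_l(s)}k_j(s,r)\,d\beta_j(r).
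\end{split}
\end{equation}

\emph{Step 2: the first three terms.} We have $|(\LL_\sigma-\LL_b)\psi|\le C(|b|+|u|)|u||\nabla^2\psi|$. By Lemma \ref{kernel} a) and c), the $L^2$-norm of the first two terms of \eqref{rep} is at most
\[
Cs^{-1/2}\|b(0)\|+C\int_0^s(s-r)^{\frac q2-1}\big(\|b'(r)\|+\|\Upsilon(r)\|\big)dr .
\]
This is bounded in $L^2(\Omega;L^1(0,T))$, so these terms contribute at most $C\En(T)^{1/2}$.

For the third term we use Lemma \ref{kernel} b). For $a>0$, the kernel $\tau^{-1}\min\{(a\sqrt\tau)^q,(a\sqrt\tau)^{-1}\}$ decreases in $\tau$, and its integral over $(0,\infty)$ is finite and independent of $a$. Hence, for fixed $(\omega,x)$,
\[
\int_r^t|\nabla\psi|\,|\Lambda(s)|\,ds\le C\,\mathcal M\big(\ind_{[0,t]}|\Lambda|\big)(r),
\]
where $\mathcal M$ is the Hardy--Littlewood maximal operator in time. It is bounded on $L^2(\R)$. So the third term contributes at most $C\E\int_0^t\|\Lambda\|^2ds$.

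\emph{Step 3: the stochastic term.} It equals $\sum_{\nu=1}^lm_\nu(s)$, where
\[
m_\nu(s)=\sum_j\int_{\pi_{\nu-1}(s)}^{\pi_\nu(s)}k_j(s,r)\,d\beta_j(r).
\]
Fix $\nu$ and put $\delta=2^{-\nu}T$. We claim that
\begin{equation}\label{dyad}
\E\sup_{t\le T}\Big|\int_0^t\langle\Lambda,m_\nu\rangle\,ds\Big|\le C\delta^{q/2}\big(1+\En(T)\big)^{1/2}.
\end{equation}
The right-hand side is summable in $\nu$, so this will prove the lemma.

Let $I_i=[i\delta,(i+1)\delta)$. On $I_0\cup I_1$ we have $m_\nu=0$. On $I_i$ with $i\ge2$ we have $\pi_\nu=(i-1)\delta$, and $\pi_{\nu-1}$ is a constant $p_i\in\{(i-3)\delta,(i-2)\delta\}$. Put $I_i^-=[p_i,(i-1)\delta]$ and $a_i=\E\int_{I_i^-}\|\Upsilon\|^2dr$. Then $\sum_ia_i\le C$. For $s\in I_i$ and $r\in I_i^-$, Lemma \ref{kernel} c) gives
\[
\|k(s,r)\|+\delta\|\partial_sk(s,r)\|\le C\delta^{\frac q2-1}\|\Upsilon(r)\| .
\]
By the stochastic Fubini theorem and It\^o's isometry, $m_\nu$ is absolutely continuous on $I_i$, and
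\begin{equation}\label{m}
\E\Big(\sup_{I_i}\|m_\nu\|+\int_{I_i}\|m_\nu'\|\,ds\Big)^2\le C\delta^{q-2}a_i .
\end{equation}
Let $\Lambda^*=\sup_{[0,T]}\|\Lambda\|$. The last, incomplete interval in \eqref{dyad} contributes at most $\delta\,\E[\Lambda^*\sup_{[0,T)}\|m_\nu\|]$. By \eqref{m}, this is bounded by $C\delta^{q/2}\En(T)^{1/2}$.

On the complete intervals we write $\Lambda=(\Lambda-\tilde\Lambda_i)+\tilde\Lambda_i$. Here $\tilde\Lambda_i$ comes from Lemma \ref{predict} for $\hat I_i=[p_i,(i+1)\delta]$. The intervals $\hat I_i$ have length at most $4\delta$ and bounded overlap. Integration by parts on $I_i$, Lemma \ref{predict} and \eqref{m} give
\[
\sum_i\E\Big|\int_{I_i}\langle\Lambda-\tilde\Lambda_i,m_\nu\rangle\,ds\Big|\le C\sum_i\delta\,\mu(\hat I_i)^{1/2}\,\delta^{\frac q2-1}a_i^{1/2}\le C\delta^{q/2}\big(1+\En(T)\big)^{1/2}.
\]
Finally, $\tilde\Lambda_i$ is $\mathcal F_{p_i}$-measurable. Therefore
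\[
\int_{I_i}\langle\tilde\Lambda_i,m_\nu\rangle\,ds=\sum_j\int_{I_i^-}\Big(\int_{I_i}\langle\tilde\Lambda_i(s),k_j(s,r)\rangle\,ds\Big)d\beta_j(r).
\]
The integrand is adapted, and its $\ell^2$-norm is at most $C\delta^{q/2}\Lambda^*\|\Upsilon(r)\|$. For indices $i$ of one parity, the intervals $I_i^-$ do not overlap. The partial sums over such $i$ are thus values of a single stochastic integral. By the BDG inequality, the expectation of their maximal modulus is at most
\[
C\delta^{q/2}\,\E\Big[\Lambda^*\Big(\int_0^T\|\Upsilon\|^2dr\Big)^{1/2}\Big]\le C\delta^{q/2}\En(T)^{1/2}.
\]
This proves \eqref{dyad}.
\end{proof}

We can now prove the main result.

\begin{Theorem}\label{main}
Assume {\rm[A1]--[A6]}. Then \eqref{eq} has a unique strong solution $u$. Almost surely, $u(t)\in D(M)\cap L^{2q+2}$ for all $t\in[0,T]$, and
\[
\E\sup_{t\in[0,T]}\Big(\|u(t)\|^2+\|Mu(t)\|^2+\|u(t)\|_{L^{2q+2}}^{2q+2}\Big)<\infty .
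\]
\end{Theorem}
\begin{proof}
Lemmas \ref{first} and \ref{singular} and Gronwall's lemma give $\En(T)\le C(1+\En(T))^{1/2}$. As $\En(T)$ is finite, it is bounded independently of $n$. By \eqref{key},
\begin{equation}\label{unif}
\sup_n\E\sup_{t\le T}\big(\|u_n\|^2+\|Mu_n\|^2+\|F_n(u_n)\|^2\big)<\infty .
\end{equation}
Let $R\ge1$ and $\eps_n(R)=\sup_{m\ge n}\sup_{s\le R}|\rho_m(s)-s^q|$. For $m\ge n$ and $y,z\in\C^6$ we have
\[
(F_n(y)-F_m(z))\cdot(y-z)\ge-\eps_n(R)(|y|+|z|)^2-\frac2{\rho_n(R)}\big(|F_n(y)|+|F_m(z)|\big)^2 .
\]
If $|y|,|z|\le R$, this follows from the monotonicity of $F$. Otherwise it follows from $\rho_n(R)\max\{|y|,|z|\}\le|F_n(y)|+|F_m(z)|$. We apply Lemma \ref{linear} a) to $u_n-u_m$. Using \eqref{unif}, \eqref{G}, [A6], the BDG inequality and Gronwall's lemma, we obtain
\[
\E\sup_{t\le T}\|u_n-u_m\|^2\le C\big(\eps_n(R)+\rho_n(R)^{-1}\big).
\]
The right-hand side tends to $CR^{-q}$ as $n\to\infty$, and $R$ is arbitrary. Hence $u_n$ converges in $L^2(\Omega;C([0,T];L^2))$ to an adapted process $u$.

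Along a subsequence, the convergence is almost surely uniform in $t$. By the weak closedness of $M$ and Fatou's lemma, almost surely $u(t)\in D(M)$ for all $t$, and
\[
\sup_{t\le T}\big(\|Mu\|^2+\|F(u)\|^2\big)\le\liminf_n\,\sup_{t\le T}\big(\|Mu_n\|^2+\|F_n(u_n)\|^2\big).
\]
Now \eqref{unif} gives the asserted bound. It also shows that $Mu_n\to Mu$ and $F_n(u_n)\to F(u)$ weakly in $L^2(\Omega\times[0,T];L^2)$, where the second limit is identified by almost everywhere convergence along subsequences. The other terms of the equation converge strongly. So $u$ is a strong solution.

For uniqueness, apply It\^o's formula to $\|u-v\|_\kappa^2$ for two strong solutions $u$ and $v$. The contribution of $M$ vanishes, and that of $F$ is nonpositive. Then \eqref{G}, [A6] and Gronwall's lemma give $u=v$.
\end{proof}

\section{Remarks and discussion}
We first compare our hypotheses with those of \cite[Theorem 5.8]{H}. The conditions on $D$, $u_0$, $G$ and $J$ are the same. Condition [A6] holds for $B_j(v)=\lambda_jv$ with complex $\lambda_j$ and $\sum_j\|\lambda_j\|_{W^{1,\infty}}^2<\infty$, which includes the noise of \cite{H}. It also holds for nonlinear maps such as $B_j(v)=\lambda_jv/(1+\|v\|)$. For $q\in(1,2]$, the integrability in [A5] follows by interpolation from the assumption $b_j\in L^2\cap L^{2(q+2)/(2-q)}$ made there. The time regularity of $b$ assumed in \cite{H} is needed here only for $q<1$.

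The requirement on $Mb$ is not listed in the hypothesis [M5] of \cite{H}, but the corresponding norm of the rescaled noise is used in the proof of \cite[Proposition 5.5]{H}. It is already necessary for the linear equation. Indeed, for a fixed $b\in L^2$ we have $\E\|AP_m\int_0^te^{(t-s)A}b\,d\beta\|_\kappa^2=t\|AP_mb\|_\kappa^2$ for all $m$.

A strong solution in the sense of Definition \ref{def} is also one in the sense of \cite{H}. So the two solutions coincide whenever both theorems apply.

The regularity of $\partial D$ entered only through Theorem \ref{sep}. The model is posed on Lipschitz domains in \cite{RSY}, and one would like to have \eqref{new} in that generality. For $q>2$ this is impossible.

\begin{Theorem}\label{counter}
Let $q>2$. There are a bounded Lipschitz domain $D$ and a current $J\in C^1([0,1];L^2)$ such that \eqref{eq} with $\kappa=I$, $u_0=0$ and $G=b=B=0$ has no strong solution on any interval $[0,T]$ with $0<T\le1$.
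\end{Theorem}
\begin{proof}
\emph{Step 1: a critical cone.} Let $p=q+2$. Let $\mathcal K\subset\R^3$ be the circular cone of half-aperture $\alpha\in(0,\pi)$ around the positive $x_3$-axis, and let $\vartheta$ be the polar angle. There is a positive $p$-harmonic function $\phi=|x|^{\lambda(\alpha)}\phi_0(\vartheta)$ in $\mathcal K$ with $\lambda(\alpha)>0$, $\phi_0\in C^\infty([0,\alpha])$ and $\phi_0(\alpha)=0$ \cite{To}. The exponent is continuous in $\alpha$, equals $1$ for $\alpha=\pi/2$, and tends to $1-2/p$ as $\alpha\to\pi$ \cite[Theorem A and section 1.1]{ALV}. Since $q>2$, we have $\frac3{2(q+1)}<\frac2p$. So we can fix $\alpha\in(\pi/2,\pi)$ with $\lambda(\alpha)=1-\frac3{2(q+1)}$. Then $\mathcal K=\{x_3>-L|x'|\}$ for some $L>0$, where $x'=(x_1,x_2)$.

The field $P=|\nabla\phi|^q\nabla\phi$ is divergence free and homogeneous of degree $-3/2$. Therefore $\curl(P\times x)=2P+(x\cdot\nabla)P=P/2$ in $\mathcal K$. Let $\chi$ be smooth, equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\infty)$. For $k\ge2$ put $\chi_k(x)=\chi(|x|)-\chi(2^k|x|)$ and
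\[
E_k=\nabla(\chi_k\phi),\qquad H_k=2\chi_k\,P\times x .
\]
These fields are bounded, $(E_k,H_k)\in D(M)$ on $\mathcal K$, and $\curl E_k=0$. For $2^{-k-1}<|x|<\frac14$ we have $\curl H_k=|E_k|^qE_k=P$. On the two adjacent dyadic shells, both $\curl H_k$ and $|E_k|^qE_k$ are bounded by $C|x|^{-3/2}$. Elsewhere they vanish. With constants independent of $k$, it follows that
\[
\big\|\curl H_k-|E_k|^qE_k\big\|^2\le C,\qquad\|\curl H_k\|^2\ge ck .
\]

\emph{Step 2: building blocks.} Let $w_k(t)=(\eps tE_k,(\eps t)^{q+1}H_k)$. As $\eps\to0$,
\[
\eps^{-q-1}\big(Mw_k-F(w_k)\big)\to t^{q+1}\big(\curl H_k-|E_k|^qE_k,\,0\big)\quad\text{in }C^1([0,1];L^2).
\]
We fix $\eps=\eps_k$ so small that the norm of the left-hand side is bounded independently of $k$. For $r_k>0$ we put
\[
v_k(t,x)=r_k^{-1/q}w_k(t,x/r_k),\qquad J_k=v_k'-Mv_k+F(v_k),\qquad a_k=\eps_k^{2q+2}r_k^{1-2/q}.
\]
The squared norm of $v_k$ in $C^2([0,1];L^2)$ is at most $C_kr_k^2a_k$. So for small $r_k$, scaling gives
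\[
\|v_k\|^2_{C^1([0,1];L^2)}+\|J_k\|^2_{C^1([0,1];L^2)}\le Ca_k,\qquad\|Mv_k(t)\|^2\ge ck\,t^{2q+2}a_k .
\]
Let $n_k=\lceil(k^2a_k)^{-1}\rceil$. Both $a_k$ and $r_k/a_k$ tend to $0$ as $r_k\to0$. Hence we can choose $r_k$ so small that also
\[
k^{-2}\le n_ka_k\le2k^{-2},\qquad n_kr_k\le2^{-k}.
\]

\emph{Step 3: the domain.} Since $\sum_kn_kr_k<\infty$, there is a bounded family of points $y_{ki}\in\R^2$, $k\ge2$, $1\le i\le n_k$, such that the discs of radius $(1+1/L)r_k$ around them are disjoint. The function
\[
\gamma(x')=\sum_{k,i}\big((1+L)r_k-L|x'-y_{ki}|\big)_+
\]
is $L$-Lipschitz with compact support. For large $R$, the set $D=\{|x'|<R,\ \gamma(x')<x_3<R\}$ is a bounded Lipschitz domain. In the ball of radius $r_k$ around $z_{ki}=(y_{ki},(1+L)r_k)$ it coincides with $z_{ki}+\mathcal K$, and these balls are disjoint. As $\sum_kn_ka_k<\infty$, the series
\[
v=\sum_{k,i}v_k(t,x-z_{ki}),\qquad J=\sum_{k,i}J_k(t,x-z_{ki})
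\]
converge in $C^1([0,1];L^2)$. Since the supports are disjoint, each partial sum $v^m$ is a strong solution for the corresponding partial sum $J^m$, and $v^m(0)=0$.

Suppose that $u$ is a strong solution for $J$. Monotonicity gives $\|u(t)-v^m(t)\|\le\int_0^t\|J-J^m\|\,ds$, and thus $u=v$. But for $t>0$ we have
\[
\sum_kn_k\|Mv_k(t)\|^2\ge c\,t^{2q+2}\sum_k\frac1k=\infty .
\]
So $v(t)\notin D(M)$ for every $t>0$, a contradiction.
\end{proof}

This example concerns $Mu\in L^2$ and does not rule out the weaker property \eqref{old}. We have not decided whether Theorem \ref{main} extends to all Lipschitz domains when $q\le2$, nor whether the time regularity of $b$ can be dropped when $q<1$.

\end{document}
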